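\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bA}{\mathbf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkl}{\mathfrak l}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkr}{\mathfrak r}
\newcommand{\fks}{\mathfrak s}
\newcommand{\fkt}{\mathfrak t}
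\newcommand{\rU}{\mathrm U}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\HC}{HC}

\begin{document}

\title[Verma modules and centers of finite $W$-superalgebras]{Verma characters and centers of finite $W$-superalgebras of type A: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gelfand--Tsetlin character formula of Lu and Peng for Verma modules over finite $W$-superalgebras of type A, for all pyramids and all parity sequences. A first order computation with a product of triangular matrices shows that a Verma module is generically a tensor product of ordinary Verma modules. The character formula follows from this fact, and so does the isomorphism between the center of the $W$-superalgebra and the center of the universal enveloping superalgebra.
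\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of finite $W$-algebras goes back to Kostant \cite{Ko78} for principal nilpotent elements and was developed in general by Premet \cite{Pr02}. In type A, Brundan and Kleshchev presented these algebras as quotients of shifted Yangians \cite{BK06}. They went on to compute the Gelfand--Tsetlin characters of Verma modules and, from these, the center \cite[Thm.~6.2, Thm.~B]{BK08}.

For $\gl_{M|N}$, the principal case was treated in \cite{BBG13,BG19}, and Peng \cite{Pe21} found the presentation for an arbitrary even nilpotent element. Lu and Peng \cite{LP26} recently proved the character formula in this generality and used it to determine the center, which settled the type A case of \cite[Conj.~4.12]{ZS25}. Their formula is also an ingredient in the computation of irreducible characters by Cheng and Wang \cite{CW26}. Our purpose is to give a simpler proof of these two theorems of Lu and Peng.

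We state them with a minimum of notation, leaving the definitions to Section~\ref{sec:W} and \S\ref{ssec:hw}. Let $\pi$ be a pyramid with $d$ rows, of parities $\fks_1,\dots,\fks_d\in\{\pm1\}$ in any order, and let $W(\pi)$ be its $W$-superalgebra. A $\pi$-tableau $\bA=(a_{i,k})$ assigns a complex number to each box $(i,k)$ and determines a Verma module $\cM(\bA)$. It also determines a second $W(\pi)$-module $\cV(\bA)$: take one ordinary Verma module for each column of $\bA$, and pull back their tensor product along the Miura transform. In the usual variables $y_{i,a}$ for Gelfand--Tsetlin characters, put
\begin{equation}\label{eq:X}
X_{i,a}:=\sum_{c}\ y_{i,a-\fks_i(c_{i+1}+\dots+c_d)}\prod_{j=i+1}^{d}\left(\frac{y_{j,a-\fks_i(c_{j+1}+\dots+c_d)}}{y_{j,a-\fks_i(c_{j}+\dots+c_d)}}\right)^{\fks_i\fks_j},
\end{equation}
where $c=(c_{i+1},\dots,c_d)$ runs over the tuples of non-negative integers with $c_j\lle1$ whenever $\fks_j\ne\fks_i$.

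\begin{alphatheorem}[{\cite[Thm.~C(2)]{LP26}}]\label{thm:A}
For every pyramid $\pi$ and every $\pi$-tableau $\bA$,
\[
\ch\cM(\bA)=\ch\cV(\bA)=\prod_{(i,k)\in\pi}X_{i,a_{i,k}}.
\]
\end{alphatheorem}

Multiplying out the product gives the sum over supertuples in \cite{LP26}.

\begin{alphatheorem}[{\cite[Thm.~D]{LP26}}]\label{thm:B}
For every pyramid $\pi$ with $M$ even and $N$ odd boxes, the natural homomorphism $\psi:Z(\rU(\gl_{M|N}))\to Z(W(\pi))$ is an isomorphism.
\end{alphatheorem}

The earlier proofs work inside $\cM(\bA)$. They begin with a vanishing theorem for the generators of the truncated Yangian, proved through parabolic presentations \cite[App.~A]{LP26}, which yields a basis of $\cM(\bA)$. Commutation relations among the higher root series are then used to construct eigenvectors and to prove a branching rule for $W(\pi)$ \cite[\S5.4]{LP26}. This gives the character, then generic irreducibility, and only then the isomorphism $\cM(\bA)\cong\cV(\bA)$ for generic $\bA$.

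We prove this isomorphism first, and none of the intermediate results is needed. Under the Miura transform, the lowering operators become entries of the lower Gauss factor of a product of matrices $L_1(u)\cdots L_\ell(u)$. On the associated graded of the universal version of $\cV(\bA)$, these matrices are lower triangular and their entries supercommute. For left-justified $\pi$, one then reads off that the linear term of the $(j,i)$ entry is
\[
\sum_{k}\frac{\prod_{l<k}(u+a_{j,l})}{\prod_{l\lle k}(u+a_{i,l})}\,x_{j,i}^{[k]},
\]
where $x_{j,i}^{[k]}$ is a root vector of the $k$-th column. These rational functions are generically linearly independent. Hence the natural map $\cM(\bA)\to\cV(\bA)$ is given on each weight space by a square matrix whose determinant is a non-zero polynomial in $\bA$. It follows that the two modules have the same character for every $\bA$, and the character of $\cV(\bA)$ involves only ordinary Verma modules. When all rows are even, this also gives a new proof of \cite[Thm.~6.2]{BK08}.

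About $W(\pi)$, the proofs assume only Peng's generators, PBW basis and row-shifting isomorphisms (Theorem~\ref{thm:Peng}), which are also the starting point of \cite{LP26}. No result of \cite{LP26} is used, and we do not discuss its separate results on coproducts and on modules over untruncated shifted super Yangians. Several ideas are borrowed. The passage from generic to arbitrary tableaux appears in \cite[\S5.5]{LP26}. The deduction of Theorem~\ref{thm:B} from row and column symmetries follows \cite{BK08,BG19,LP26}. Multiplicativity of characters is due to Knight \cite{Kn95}, see also \cite{FR99}, and the cyclicity of generic tensor products is familiar for ordinary Yangians \cite{NT98,Mo07}. What is new here is the direct proof of the generic isomorphism, Proposition~\ref{prop:key}, and the order of the argument that it makes possible.

Section~\ref{sec:W} collects the facts we need about $W(\pi)$, the Miura transform and enveloping superalgebras. Section~\ref{sec:rep} compares $\cM(\bA)$ with $\cV(\bA)$ and proves the two theorems.

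\section{Finite $W$-superalgebras}\label{sec:W}

The ground field is $\bC$, and $\bN=\{0,1,2,\dots\}$. Brackets are supercommutators, and $S(\cdot)$ is the supersymmetric algebra. A supermonomial is an ordered monomial in which no odd element is repeated. The coefficient of $u^{-r}$ in a series $Y(u)$ is written $Y^{(r)}$.

\subsection{Pyramids}
A \emph{pyramid} $\pi$ consists of $d$ rows of consecutive boxes, of lengths $0<p_1\lle\dots\lle p_d=\ell$ from top to bottom, such that each box outside the bottom row rests on another box. Columns are numbered $1,\dots,\ell$ from the left, and $(i,k)$ is the box in row $i$ and column $k$. For $i<j$, row $j$ extends beyond row $i$ by $s_{j,i}$ boxes on the left and $s_{i,j}$ boxes on the right. We call $\pi$ \emph{left-justified} if $s_{j,i}=0$ for all $i<j$.

Row $i$ has a parity $|i|$ and a sign $\fks_i=(-1)^{|i|}$, which it passes on to its boxes. Set
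\begin{equation}\label{eq:kappa}
\ka_i:=\fks_1+\dots+\fks_{i-1}+\tfrac12(\fks_i-1),\qquad
\rho_k:=\sum_{i=1}^d\fks_i-\sum_{b\in\pi,\ \col(b)\gge k}\fks_b .
\end{equation}
Empty rows are allowed in \cite{LP26}. They have $D_i(u)=1$ below and only add a common constant to the other $\ka_i$, so nothing is lost by omitting them.

Let $\g=\gl_{M|N}$ have matrix units $e_{b,b'}$ indexed by pairs of boxes, and give $e_{b,b'}$ the degree $\col(b')-\col(b)$. Let $\fkm$, $\h$ and $\fkr$ be the parts of negative, zero and positive degree, and put $\fkp=\h\oplus\fkr$. Let $e=\sum e_{b,b'}$, summed over the pairs in which $b'$ is the right neighbor of $b$. Let $I_\chi$ be the left ideal of $\rU(\g)$ generated by the elements $x-\str(xe)$ with $x\in\fkm$, and let $\pr_\chi:\rU(\g)=\rU(\fkp)\oplus I_\chi\to\rU(\fkp)$ be the projection. The \emph{finite $W$-superalgebra} is
\[
W(\pi):=\{w\in\rU(\fkp)\mid \pr_\chi[x,w]=0\text{ for all }x\in\fkm\}.
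\]
The homomorphism $\psi$ of Theorem~\ref{thm:B} is the restriction of $\pr_\chi$ to $Z(\rU(\g))$.

\subsection{Generators and PBW basis}
A square matrix of series in $u^{-1}$ with constant term $1$ has a unique \emph{Gauss decomposition} as a product of a lower unitriangular, a diagonal and an upper unitriangular matrix. By uniqueness, it is compatible with ring homomorphisms.

Put $\tilde e_{b,b'}:=e_{b,b'}+\delta_{b,b'}\fks_b\rho_{\col(b)}$, and define a $d\times d$ matrix $T(u)$ by
\begin{equation}\label{eq:T}
T_{i,j}(u):=\delta_{i,j}+\sum\ \prod_{t=1}^{n}\Big(\fks_{b_t}\,u^{-1}(-u)^{\col(b_t)-\col(b'_t)}\,\tilde e_{b_t,b'_t}\Big).
\end{equation}
The factors are ordered by increasing $t$. The sum is over $n\gge1$ and boxes $b_1,b'_1,\dots,b_n,b'_n$ such that
\[
\row(b_1)=i,\quad \row(b'_t)=\row(b_{t+1}),\quad \row(b'_n)=j,\quad \col(b_t)\lle\col(b'_t),\quad \col(b'_t)<\col(b_{t+1}).
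\]
In the Gauss decomposition $T(u)=F(u)D(u)E(u)$, let $D_i(u)$, $E_i(u)$ and $F_i(u)$ be the $(i,i)$, $(i,i+1)$ and $(i+1,i)$ entries of $D(u)$, $E(u)$ and $F(u)$ respectively. Starting from $E_{i,i+1}^{(r)}=E_i^{(r)}$ and $F_{i+1,i}^{(r)}=F_i^{(r)}$, define for $j>i+1$
\begin{equation}\label{eq:root}
E_{i,j}^{(r)}:=\fks_{j-1}\big[E_{i,j-1}^{(r-s_{j-1,j})},E_{j-1}^{(s_{j-1,j}+1)}\big],\qquad
F_{j,i}^{(r)}:=\fks_{j-1}\big[F_{j-1}^{(s_{j,j-1}+1)},F_{j-1,i}^{(r-s_{j,j-1})}\big],
\end{equation}
where $r>s_{i,j}$ and $r>s_{j,i}$ respectively.

\begin{thm}[{\cite[Prop.~5.14, \S\S8--9, Thm.~10.1]{Pe21}}]\label{thm:Peng}
\leavevmode
\begin{enumerate}
\item The elements $D_i^{(r)}$ $(r>0)$, $E_i^{(r)}$ $(r>s_{i,i+1})$ and $F_i^{(r)}$ $(r>s_{i+1,i})$ lie in $W(\pi)$ and generate it. The $D_i^{(r)}$ commute with one another.
\item For any fixed order, $W(\pi)$ has a basis of supermonomials in the $D_i^{(r)}$, $E_{i,j}^{(s_{i,j}+r)}$ and $F_{j,i}^{(s_{j,i}+r)}$, where $1\lle r\lle p_i$ and $i<j$.
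\item If $\pi'$ is a pyramid obtained by shifting rows of $\pi$, there is an isomorphism $\iota:W(\pi)\to W(\pi')$ which preserves each $D_i^{(r)}$ and maps the generators $E_i^{(r)}$ of $W(\pi)$ bijectively to those of $W(\pi')$.
\end{enumerate}
\end{thm}

\emph{Weights} are taken with respect to the elements $\fks_iD_i^{(1)}=\sum_{\row(b)=i}\tilde e_{b,b}$, with dual basis $\ve_1,\dots,\ve_d$. Thus $e_{b,b'}$ has weight $\ve_{\row(b)}-\ve_{\row(b')}$, while $D_i^{(r)}$, $E_{i,j}^{(r)}$ and $F_{j,i}^{(r)}$ have weights $0$, $\ve_i-\ve_j$ and $\ve_j-\ve_i$. The weight of an element of $\rU(\g)$ determines its parity.

\subsection{Miura transform}
The Lie superalgebra $\h$ is a direct sum of general linear superalgebras, one for each column. Write $\h=\fkn_-\oplus\fkt\oplus\fkn_+$, where the three summands are spanned by the elements
\[
x_{i,j}^{[k]}:=\fks_i\,e_{(i,k),(j,k)}
\]
with $i>j$, $i=j$ and $i<j$ respectively. We set $x_{i,j}^{[k]}=0$ if either box is missing, and put
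\[
L_k(u):=\big(\delta_{i,j}+u^{-1}x_{i,j}^{[k]}\big)_{1\lle i,j\lle d}.
\]
Let $\mu:\rU(\fkp)\to\rU(\h)$ be the homomorphism that kills $\fkr$ and sends $\tilde e_{b,b'}$ to $e_{b,b'}$ when $\col(b)=\col(b')$. Its restriction to $W(\pi)$ is the \emph{Miura transform}. A term of \eqref{eq:T} survives under $\mu$ only if $\col(b_t)=\col(b'_t)$ for all $t$, so
\begin{equation}\label{eq:product}
\sfT(u):=\mu(T(u))=L_1(u)L_2(u)\cdots L_\ell(u).
\end{equation}
Its Gauss decomposition $\sfT(u)=\sfF(u)\sfD(u)\sfE(u)$ is the image of that of $T(u)$.

The next lemma is known, see \cite[Thm.~11.4]{BK06} and \cite{Nak20,LP26}. It is needed only for Theorem~\ref{thm:B}, and we include a direct proof.

\begin{lem}\label{lem:inj}
The Miura transform is injective.
\end{lem}

\begin{proof}
Let $0\ne w\in W(\pi)$, and let $f\in S(\fkp)$ be its symbol for the standard filtration. Then $f$ is invariant under the adjoint action of $\fkm$ on $S(\fkp)=S(\g/\fkm)$. It suffices to prove $f\in S(\h)$, since $\mu(w)$ then has the same non-zero symbol.

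Write $f=f_0+f_1$ with $f_0\in S(\h)$ and $f_1\in\fkr S(\fkp)$. As $\fkm$ kills $S(\h)$, it kills $f_1$. Suppose that $f_1\neq0$. Grade $S(\fkp)$ by the number of off-diagonal factors, and let $f_2\in\fkr S(\fkp)$ be the lowest non-zero component of $f_1$. For $e_{b,b'}\in\fkr$, the element $e_{b',b}\in\fkm$ acts as the sum of a derivation of degree $0$ and the derivation $(e_{b',b'}\pm e_{b,b})\,\partial/\partial e_{b,b'}$ of degree $-1$. The latter must kill $f_2$, and $e_{b',b'}\pm e_{b,b}$ is not a zero divisor. So $f_2$ involves no variable from $\fkr$, a contradiction.
\end{proof}

We also need to know that the commutators $F_{j,i}^{(r)}$ can be read off from $\sfF(u)$.

\begin{lem}\label{lem:root}
If $\pi$ is left-justified, then $\mu(F_{j,i}^{(r)})=\sfF_{j,i}^{(r)}$ for all $i<j$ and $r>0$.
\end{lem}

\begin{proof}
The case $j=i+1$ holds by definition. Let $h:=j-1>i$ and $f:=\mu(F_h^{(1)})=\sum_{k\lle p_h}x_{j,h}^{[k]}$. By \eqref{eq:root} and induction on $j$, we must show that $[f,\sfF_{h,i}(u)]=\fks_h\sfF_{j,i}(u)$.

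For $k\lle p_h$, the relations among matrix units say that $Y=L_k(u)$ satisfies
\begin{equation}\label{eq:equiv}
[f,Y_{q,t}]=\fks_h\,\delta_{q,h}Y_{j,t}-(-1)^{|j||h|+|q|(|j|+|h|)}\,\delta_{t,j}Y_{q,h}\qquad(1\lle q,t\lle d).
\end{equation}
This property passes to products of such matrices, because the two inner terms in the Leibniz rule cancel. For $k>p_h$, the first $i$ columns of $L_k(u)$ are those of the identity matrix. Hence $\sfT(u)$ and $L_1(u)\cdots L_{p_h}(u)$ have the same first $i$ columns, and \eqref{eq:equiv} gives
\[
[f,\sfT_{q,t}(u)]=\fks_h\,\delta_{q,h}\sfT_{j,t}(u)\qquad(t\lle i).
\]
In particular $f$ supercommutes with the entries of the upper left $i\times i$ block $\sfT_{[i]}(u)$ and of its inverse. The claim now follows from the identity $\sfF_{q,i}(u)=\sum_{t\lle i}\sfT_{q,t}(u)\big(\sfT_{[i]}(u)^{-1}\big)_{t,i}$, which holds for $q>i$ in any Gauss decomposition.
\end{proof}

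\subsection{Harish-Chandra homomorphisms}\label{ssec:HC}
Let $\fkl$ be a general linear Lie superalgebra with a totally ordered index set and signs $\fks_i$, and define $\ka_i$ from these signs as in \eqref{eq:kappa}. The Verma module \emph{with parameters} $(a_i)$ is induced from the upper triangular matrices, with $\fks_ie_{i,i}$ acting on the highest vector by $a_i+\ka_i$. A polynomial in the $a_i$ is \emph{supersymmetric} if it is symmetric in the variables of each parity and has the cancellation property: on setting $a_i=a_j=t$ with $\fks_i\ne\fks_j$, it becomes independent of $t$. We use three standard facts.

\begin{enumerate}
\item[(H1)] An element $z\in Z(\rU(\fkl))$ acts on the Verma module with parameters $(a_i)$ by a polynomial $\HC(z)$ in the $a_i$. The map $\HC$ is an isomorphism onto the algebra of supersymmetric polynomials. This is due to Kac and Sergeev; see \cite[\S13.2]{Mus12}, and \cite[\S2]{BG19} for arbitrary orders.
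\item[(H2)] Let $\sfD_i(u)$ be the diagonal Gauss entries of the matrix $(\delta_{i,j}+u^{-1}\fks_ie_{i,j})$. The coefficients of $\prod_i\sfD_i(u-\ka_i)^{\fks_i}$ are central in $\rU(\fkl)$. This series is the evaluated quantum Berezinian \cite{Na91,Gow05}; see \cite[Thm.~4.5]{CH23} for arbitrary orders.
\item[(H3)] An element of $\rU(\fkl)$ that kills the Verma modules for a Zariski dense set of parameters is zero; see \cite{LM94} and \cite[proof of Lem.~13.1.4]{Mus12}.
\end{enumerate}

Fact (H3) extends to the direct sum $\h$. Indeed, matrix coefficients are polynomial in the parameters, so such an element kills all Verma modules, and an outer tensor product of faithful modules is faithful.

\section{Representations of finite $W$-superalgebras}\label{sec:rep}

\subsection{Highest weight modules}\label{ssec:hw}
For a $\pi$-tableau $\bA=(a_{i,k})\in\bC^\pi$, set
\begin{equation}\label{eq:la}
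\la_i(u):=\prod_{k:\,(i,k)\in\pi}\big(1+(a_{i,k}+\ka_i)u^{-1}\big).
\end{equation}
The \emph{Verma module} $\cM(\bA)$ is the $W(\pi)$-module with one generator $v_+$ and the relations
\begin{equation}\label{eq:hw}
E_i^{(r)}v_+=0\quad(r>s_{i,i+1}),\qquad D_i(u)v_+=\la_i(u)v_+ .
\end{equation}
It does not change when entries of $\bA$ are permuted within a row. The isomorphism $\iota$ identifies the Verma modules of tableaux with the same rows.

Let $\cV(\bA)$ be the Verma module over $\h$ whose highest vector $v$ satisfies $\fkn_+v=0$ and $x_{i,i}^{[k]}v=(a_{i,k}+\ka_i)v$ for $(i,k)\in\pi$. It is a tensor product $\cV_1\otimes\dots\otimes\cV_\ell$ over the columns, and $W(\pi)$ acts on it through $\mu$. Its weight spaces are finite dimensional, and the highest one is $\bC v$.

Consider a $W(\pi)$-module that is a direct sum of finite dimensional weight spaces. Its \emph{Gelfand--Tsetlin character} $\ch$ is the formal sum, with multiplicities, of the generalized joint eigenvalues of $(D_1(u),\dots,D_d(u))$. These are $d$-tuples of series, which we multiply componentwise. The tuple $y_{i,a}$ has $1+(a+\ka_i)u^{-1}$ in position $i$ and $1$ elsewhere.

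\subsection{Characters of tensor products}

\begin{prop}\label{prop:V}
For every $\pi$ and $\bA$ we have $\ch\cV(\bA)=\prod_{(i,k)\in\pi}X_{i,a_{i,k}}$.
\end{prop}

\begin{proof}
\emph{One column.} We first consider the diagonal Gauss entries of a single $L_k(u)$, denoted here by $\sfD_i(u)$, acting on $\cV_k$. Drop the index $k$ and let the column occupy rows $i_0,\dots,d$. Then $\sfD_i(u)=1$ for $i<i_0$, so we only consider indices $\gge i_0$. Let $\fkl_j$ be the general linear superalgebra on rows $i_0,\dots,j$ of the column. The numbers $\ka_i$ differ from those of $\fkl_j$ by a common constant, so by (H2) the series
\[
B_j(u):=\prod_{i\lle j}\sfD_i(u-\ka_i)^{\fks_i}
\]
is central in $\rU(\fkl_j)$. Let $V$ be a Verma module over $\fkl_j$ whose highest vector $v'$ satisfies $x_{i,i}v'=(w_i+\ka_i)v'$. We have $\sfD_i(u)v'=(1+u^{-1}x_{i,i})v'$, since all other terms of $\sfD_i(u)$ end in a raising operator. Thus $B_j(u)$ acts on $V$ by $\prod_{i\lle j}\big((u+w_i)/(u-\ka_i)\big)^{\fks_i}$.

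The span $\fka$ of the $x_{j,i}$ with $i<j$ is abelian and normalized by $\fkl_{j-1}$. By the PBW theorem, $V$ is induced, as an $\fkl_{j-1}$-module, from the module $S(\fka)v'=\bigoplus_rS^r(\fka)v'$ over the Borel subalgebra of $\fkl_{j-1}$. So $V$ is filtered by Verma modules over $\fkl_{j-1}$, one for each supermonomial $\prod_{i<j}x_{j,i}^{c_{i,j}}$, in which $w_i$ is replaced by $w_i-\fks_ic_{i,j}$.

Apply this for $j=d,d-1,\dots,i_0+1$. Each weight space of $\cV_k$ acquires a complete flag stable under all $B_j(u)$, hence under all $\sfD_j(u)$. Altogether, the one-dimensional subquotients are indexed by the arrays $(c_{i,j})_{i<j}$ in $\bN$ with $c_{i,j}\lle 1$ when $\fks_i\neq\fks_j$. Put $w_{i,j}:=a_i-\fks_i(c_{i,j+1}+\dots+c_{i,d})$. On the corresponding subquotient, $\sfD_j(u-\ka_j)=(B_j(u)B_{j-1}(u)^{-1})^{\fks_j}$ acts by
\[
\frac{u+w_{j,j}}{u-\ka_j}\ \prod_{i<j}\left(\frac{u+w_{i,j}}{u+w_{i,j-1}}\right)^{\fks_i\fks_j}.
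\]
The joint eigenvalue is therefore $\prod_jy_{j,w_{j,j}}\prod_{i<j}(y_{j,w_{i,j}}/y_{j,w_{i,j-1}})^{\fks_i\fks_j}$. Its sum over all arrays is $\prod_iX_{i,a_i}$.

\emph{Several columns.} We show by induction on $k$ that the diagonal Gauss entries of $L_1\cdots L_k$ are simultaneously triangular on each weight space of $\cV_1\otimes\dots\otimes\cV_k$, and that their joint eigenvalues are the products of those of the factors. Take Gauss decompositions
\[
L_1\cdots L_{k-1}=F'D'E',\qquad L_k=F''D''E'',\qquad E'F''=\widetilde F\widetilde D\widetilde E .
\]
Diagonal matrices normalize unitriangular ones, so the diagonal Gauss factor of $L_1\cdots L_k$ is $D'\widetilde DD''$. Give $x_{i,j}^{[l]}$ degree $j-i$ for $l<k$ and degree $0$ for $l=k$. The entries of $E'F''$ lie in the subalgebra of non-negative degree, and modulo its ideal of positive degree we have $E'F''\equiv F''$. Hence $\widetilde D\equiv1$. Since $D'$ and $D''$ have degree $0$, we get $D'\widetilde DD''\equiv D'D''$. Elements of positive degree raise the height of the weight in $\cV_1\otimes\dots\otimes\cV_{k-1}$. So the tensor product of the two triangular bases, ordered first by this height, has the required properties.
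\end{proof}

The highest term of this character shows that $D_i(u)v=\la_i(u)v$, and the $E_i^{(r)}$ kill $v$ for weight reasons. Thus, for every $\pi$ and $\bA$, there is a homomorphism
\begin{equation}\label{eq:phi}
\varphi_{\bA}:\cM(\bA)\to\cV(\bA),\qquad v_+\mapsto v .
\end{equation}

\subsection{The generic case}\label{ssec:generic}
In this subsection $\pi$ is left-justified, and the entries of the tableau are indeterminates. More precisely, let $R:=\rU(\fkt)$, the polynomial ring in the elements $a_{i,k}:=x_{i,i}^{[k]}-\ka_i$. Let
\[
\cV_R:=\rU(\h)/\rU(\h)\fkn_+ ,
\]
a $(\rU(\h),R)$-bimodule generated by the class $v$ of $1$. It is free over $R$, with a basis given by the supermonomials in the $x_{j,i}^{[k]}$ with $i<j$ and $k\lle p_i$. Specializing $R$ at $\bA$ gives $\cV(\bA)$.

Let $F_\theta$ run over the supermonomials, in a fixed order, in the $F_{j,i}^{(r)}$ with $i<j$ and $1\lle r\lle p_i$. The following is the main step of the article.

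\begin{prop}\label{prop:key}
The vectors $F_\theta v\in\cV_R$ are linearly independent over $R$.
\end{prop}

\begin{proof}
For the standard filtration, $\gr\cV_R$ is the supercommutative algebra $S(\h)/(\fkn_+)=R\otimes S(\fkn_-)$. In all the series $L_k(u)$, $\sfT(u)$ and $\sfF(u)$, the coefficient of $u^{-r}$ has filtration degree at most $r$. We write a bar for the operation that replaces this coefficient by its degree $r$ symbol in $\gr\cV_R$. It is a ring homomorphism on such series, so it respects Gauss decompositions.

Each $\overline L_k(u)$ is lower triangular. Its $i$-th diagonal entry is $1+a_{i,k}u^{-1}$ if $k\lle p_i$, and $1$ otherwise. By \eqref{eq:product}, $\overline\sfT(u)$ is lower triangular too, so $\overline\sfF_{j,i}(u)=\overline\sfT_{j,i}(u)/\overline\sfT_{i,i}(u)$. Let $J$ be the ideal generated by $\fkn_-$. Matrix multiplication gives $\overline\sfT_{i,i}(u)=\prod_{l\lle p_i}(1+a_{i,l}u^{-1})$ and, for $i<j$,
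\[
\overline\sfT_{j,i}(u)\equiv\sum_{k=1}^{p_i}\ \prod_{l<k}(1+a_{j,l}u^{-1})\cdot u^{-1}x_{j,i}^{[k]}\cdot\prod_{k<l\lle p_i}(1+a_{i,l}u^{-1})\pmod{J^2}.
\]
Therefore
\begin{equation}\label{eq:linear}
\overline\sfF_{j,i}(u)\equiv\sum_{k=1}^{p_i}g_k(u)\,x_{j,i}^{[k]}\pmod{J^2},\qquad
g_k(u):=\frac{\prod_{l<k}(u+a_{j,l})}{\prod_{l\lle k}(u+a_{i,l})}.
\end{equation}
Fix $i<j$ and set all $a_{i,l}=0$ and all $a_{j,l}=1$. Then $g_k(u)$ becomes $u^{-1}(1+u^{-1})^{k-1}$, and the matrix $(g_k^{(r)})_{1\lle k,r\lle p_i}$ becomes unitriangular. So this matrix is invertible over the fraction field $K$ of $R$.

Consequently the linear terms of the $\overline\sfF{}_{j,i}^{(r)}$, for $i<j$ and $1\lle r\lle p_i$, form a basis of $K\otimes\fkn_-$. The supermonomials in these linear terms form a basis of $K\otimes S(\fkn_-)$. They are the terms of lowest order in $J$ of the supermonomials $\overline F_\theta$ in the $\overline\sfF{}_{j,i}^{(r)}$, so the $\overline F_\theta$ are linearly independent over $R$. By Lemma~\ref{lem:root}, $\overline F_\theta$ is the symbol of $F_\theta v$. A non-trivial relation among the $F_\theta v$ would give, in top filtration degree, a non-trivial relation among the $\overline F_\theta$.
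\end{proof}

\begin{thm}\label{thm:compare}
Let $\pi$ be left-justified.
\begin{enumerate}
\item For every $\bA$, the vectors $F_\theta v_+$ form a basis of $\cM(\bA)$.
\item For every $\bA$, an element $w\in W(\pi)$ of weight zero has the same characteristic polynomial on corresponding weight spaces of $\cM(\bA)$ and $\cV(\bA)$.
\item The map $\varphi_{\bA}$ is an isomorphism for a Zariski dense set of tableaux $\bA$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cM_R$ be the $W(\pi)\otimes R$-module defined by \eqref{eq:la} and \eqref{eq:hw} with indeterminate entries. It specializes to $\cM(\bA)$. The vector $v\in\cV_R$ satisfies \eqref{eq:hw}, because it does so after every specialization. Hence there is a homomorphism $\varphi:\cM_R\to\cV_R$ specializing to each $\varphi_{\bA}$. By Theorem~\ref{thm:Peng}(2), with the generators in the order $F,D,E$, the vectors $F_\theta v_+$ span $\cM_R$ over $R$. By Proposition~\ref{prop:key} they form a basis and $\varphi$ is injective. Specializing gives (1).

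For $i<j$, there are $p_i$ elements $F_{j,i}^{(r)}$ and $p_i$ elements $x_{j,i}^{[k]}$, all of the same weight and parity. So the components of $\cM_R$ and $\cV_R$ lying a given weight $\alpha$ below the generator are free of the same finite rank. On them, $\varphi$ is given by a square matrix $P_\alpha$ over $R$ with $\det P_\alpha\ne0$.

The two matrices of $w$ on these components are conjugate over $K$ by $P_\alpha$. Their characteristic polynomials have coefficients in $R$ and are equal, so they remain equal at every $\bA$. This proves (2). Finally, $\varphi_{\bA}$ is an isomorphism outside the countably many hypersurfaces $\det P_\alpha=0$, and the complement of their union is Zariski dense in $\bC^\pi$.
\end{proof}

\subsection{Character of Verma modules}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In view of Proposition~\ref{prop:V}, we must show that $\ch\cM(\bA)=\prod X_{i,a_{i,k}}$. By Theorem~\ref{thm:Peng}(3), neither side changes when rows are shifted, so we may take $\pi$ left-justified. Fix a weight. Only finitely many joint eigenvalues occur on the corresponding weight spaces of $\cM(\bA)$ and $\cV(\bA)$, so some finite linear combination $w$ of the $D_i^{(r)}$ separates them. By Theorem~\ref{thm:compare}(2) for this $w$, each has the same multiplicity in both spaces. Thus $\ch\cM(\bA)=\ch\cV(\bA)$, and Proposition~\ref{prop:V} gives the formula.
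\end{proof}

\subsection{The center}
Let $\Lambda$ be the algebra of supersymmetric polynomials in the variables $a_b$, $b\in\pi$. An element $z\in Z(W(\pi))$ commutes with the $D_i^{(1)}$, so it has weight zero and is even. It therefore acts on $v_+$, and hence on all of $\cM(\bA)$, by a scalar $\gamma(z)(\bA)$. By \eqref{eq:phi}, this is also the eigenvalue of $\mu(z)$ on $v\in\cV(\bA)$. In particular $\gamma(z)$ is a polynomial in the $a_b$.

\begin{lem}\label{lem:gamma}
For every $\pi$, the map $\gamma$ is injective and its image lies in $\Lambda$.
\end{lem}

\begin{proof}
The definition of $\gamma$ through $\cM(\bA)$ is compatible with $\iota$, so we may take $\pi$ left-justified. By Theorem~\ref{thm:compare}(3), $\mu(z)$ acts on the whole of $\cV(\bA)$ by the scalar $\gamma(z)(\bA)$, for a Zariski dense set of $\bA$. If $\gamma(z)=0$, then $\mu(z)=0$ by (H3), and $z=0$ by Lemma~\ref{lem:inj}.

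For any $z$ and any $x\in\h$, the element $[x,\mu(z)]$ kills the same modules, so it vanishes by (H3). Thus $\mu(z)$ lies in $Z(\rU(\h))$, the tensor product of the centers belonging to the columns. By (H1), $\gamma(z)$ is supersymmetric in the variables of the first column. It is also symmetric in each row, since $\cM(\bA)$ is unchanged by row permutations.

The first column meets every row. So the row permutations and the parity preserving permutations of the first column generate all parity preserving permutations of the boxes. If both parities occur in $\pi$, they occur in the first column, which gives the cancellation property for one pair of variables and hence for all. So $\gamma(z)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Order the boxes by reading the columns from right to left, each from top to bottom. The strictly upper triangular part of $\g$ is then $\fkm\oplus\fkn_+$. For this order, the constant attached in \S\ref{ssec:HC} to the box $b=(i,k)$ is
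\begin{equation}\label{eq:shift}
\ka_b=\sum_{\col(b')>k}\fks_{b'}+\ka_i-\sum_{j:\,(j,k)\notin\pi}\fks_j=\ka_i-\rho_k .
\end{equation}
Let $z\in Z(\rU(\g))$. It has degree zero for the grading of $\g$, so the PBW theorem gives $z\in z_0+\fkr\rU(\g)\fkm$ with $z_0\in\rU(\h)$. Hence $\mu(\psi(z))=\mu(z_0)$, and $z$ acts as $z_0$ on the highest vector of any Verma module over $\g$.

By \eqref{eq:shift}, the element $\mu(\fks_be_{b,b})=x_{i,i}^{[k]}-\rho_k$ acts on $v\in\cV(\bA)$ by $a_b+\ka_b$. So $\mu(z_0)$ acts on $v$ by the same scalar as $z$ acts on the Verma module over $\g$ with parameters $(a_b)$. In other words,
\[
\gamma\circ\psi=\HC .
\]
By (H1), $\HC$ is a bijection from $Z(\rU(\g))$ to $\Lambda$. By Lemma~\ref{lem:gamma}, $\gamma$ is an injection from $Z(W(\pi))$ to $\Lambda$. Therefore $\gamma$ and $\psi$ are both bijective.
\end{proof}

\begin{rem}
In \cite[Thm.~C]{LP26} the character formula is stated together with the following criterion. Suppose that the even rows of $\pi$ lie above the odd ones. Then the irreducible quotient $\mathcal L(\bA)$ of $\cM(\bA)$ is finite dimensional if and only if, after permuting entries within rows,
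\[
\fks_i(a_{i,k}-a_{i+1,k})\in\mathbb Z_{>0}\qquad\text{whenever }(i,k)\in\pi,\ i<d\text{ and }\fks_i=\fks_{i+1}.
\]
For completeness we recall its reduction to the purely even case \cite[Thm.~7.9]{BK08}, to which we add nothing new.

If the condition holds, the highest weight of each column is dominant for the standard Borel subalgebra. The irreducible quotient of the $\h$-module $\cV(\bA)$ is then finite dimensional, and by \eqref{eq:phi} it has $\mathcal L(\bA)$ as a subquotient.

Conversely, let $\mathcal L(\bA)$ be finite dimensional and let $\fks_i=\fks_{i+1}$. By the presentation in \cite{Pe21}, the generators $D_i^{(r)},D_{i+1}^{(r)},E_i^{(r)},F_i^{(r)}$, each multiplied by $\fks_i^r$, satisfy the relations of an ordinary shifted Yangian. Under these, $v_+$ generates a finite dimensional highest weight module. Its irreducible quotient is the module of the two-row $W$-algebra whose tableau comes from rows $i,i+1$ of $\bA$ by $a\mapsto\fks_i(a+\ka_i)$. By \cite[Thm.~7.9]{BK08}, row $i+1$ can be arranged under any given arrangement of row $i$ so that the condition holds. It remains to do this for each such $i$, from top to bottom.
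\end{rem}

\end{document}
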